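\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Monotonicity of All Eigenmodes of\\ Coherent MIMO Rician Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\Wm}{\mathbb{W}}
\newcommand{\D}{\mat{D}}
\newcommand{\Dt}{\tilde{\mat{D}}}
\newcommand{\K}{\mat{K}}
\newcommand{\G}{\mat{G}}
\newcommand{\I}{\mat{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lam}{\vect{\Lambda}}
\newcommand{\E}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\Prv}[1]{\Pr\!\left[#1\right]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
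\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\maketitle

\begin{abstract}
  H\"osli, Kim, and Lapidoth proved that, for every Gaussian input
  covariance matrix, the instantaneous mutual information of a coherent
  multiple-input multiple-output Rician channel with line-of-sight (LOS)
  matrix $\D$ is stochastically increasing in $\D^\dagger\D$. We prove
  that the whole vector of eigenmode gains is stochastically increasing,
  for all numbers of antennas and every input covariance matrix, and we
  determine when the increase is strict. The comparison of the whole
  vector was previously known for isotropic inputs. The result is applied
  to transmit-correlated fading and to zero-forcing and decision-feedback
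  receivers. Counterexamples show that it fails for real Gaussian fading,
  for log-concave unitarily invariant fading, and under receive
  correlation, and that the outage probability of a multiple-access
  channel is not monotonic in the LOS matrix.
\end{abstract}

\section{Introduction and Main Result}

A stronger line-of-sight (LOS) component makes the gain of a
single-antenna Rician channel stochastically larger. It therefore improves
every performance measure that increases with the gain. In a
multiple-input multiple-output (MIMO) channel with fading matrix $\Hm$, LOS
matrix $\D$, and input covariance matrix $\K$, the gain is replaced by the
eigenvalues of
\begin{equation}
  \label{eq:matrix}
  (\Hm+\D)\,\K\,(\Hm+\D)^\dagger ,
\end{equation}
one for each eigenmode. H\"osli, Kim, and Lapidoth
\cite[Theorem~1.1]{hkl} showed that one function of these eigenvalues, the
mutual information $\sum_j\log(1+\lambda_j)$, is stochastically increasing
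in $\D^\dagger\D$ with respect to the Loewner order. They also showed that
no weaker ordering of the LOS matrices works for all $\K$.

It is natural to ask whether all the eigenvalues increase together. Two
methods have been used on questions of this kind. The first, used in
\cite{hkl}, is due to Das Gupta, Anderson, and Mudholkar \cite{dam} and
rests on Anderson's inequality \cite{anderson}. It allows any $\K$, but it
needs an event that is convex in each row of the channel matrix. This
covers the mutual information and the largest eigenvalue, but not the other
individual eigenvalues. Partial results without convexity, motivated by the
power of multivariate tests, appear in \cite{po,gt}. More recently, Wang
\cite{wang} used subharmonicity to compare expectations of products of
powers of principal minors.

The second method is due to \'Sniady \cite{sniady}. He coupled the
diffusions followed by the singular values of two complex matrix Brownian
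motions, and so obtained the comparison of all eigenvalues for square
matrices and $\K=\I$. The method also applies to real and rectangular
matrices \cite{bgks,hsw}, and we regard the isotropic case as known. For
other $\K$, however, the evolution of the eigenvalues involves the
eigenvectors, and the coupling is not available. Exact distributions have
been derived only in special cases; see, e.g., \cite{dm}.

Here we settle the question for every $\K$. Neither method could do so
without a new ingredient, because both work equally well for real Gaussian
matrices, for which the statement is false
(Proposition~\ref{prop:laws}). Our proof uses the complex structure. It
expresses the derivative with respect to the LOS matrix through an operator
on polynomials that is both Hermitian and a product of two positive
semidefinite operators.

Let $\Lam(\K,\D)=(\Lambda_1,\ldots,\Lambda_m)$ be the vector of eigenvalues
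of \eqref{eq:matrix} in decreasing order. We call a function on $\R^m$
\emph{increasing} if it is nondecreasing in each coordinate.

\begin{theorem}
  \label{th:main}
  Let $\Hm$ be an $m\times n$ matrix of independent standard circularly
  symmetric complex Gaussian entries. Let $\K$ be any positive semidefinite
  $n\times n$ matrix, and let $\D,\Dt\in\C^{m\times n}$ satisfy
  \begin{equation}
    \label{eq:order}
    \D^\dagger\D\succeq\Dt^\dagger\Dt .
  \end{equation}
  Then, for every bounded increasing Borel function $\varphi$ on $\R^m$,
  \begin{equation}
    \label{eq:main}
    \E{\varphi\bigl(\Lam(\K,\D)\bigr)}\ge
    \E{\varphi\bigl(\Lam(\K,\Dt)\bigr)} .
  \end{equation}
  Equality holds if, and only if, $\K(\D^\dagger\D-\Dt^\dagger\Dt)=0$ or
  $\varphi(\Lam(\K,\D))$ is almost surely constant.
\end{theorem}

By Strassen's theorem \cite{strassen,kko}, the validity of \eqref{eq:main}
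for all such $\varphi$ is equivalent to the existence of a coupling of the
two vectors under which
\begin{equation}
  \label{eq:coupling}
  \Lambda_j(\K,\D)\ge\Lambda_j(\K,\Dt),\qquad j=1,\ldots,m,
\end{equation}
almost surely. We then say that $\Lam(\K,\D)$ is \emph{stochastically
larger} than $\Lam(\K,\Dt)$. As in \cite{hkl}, condition \eqref{eq:order}
is necessary if this is to hold for all $\K$: the expected sum of the
eigenvalues is $m\tr\K+\tr(\K\D^\dagger\D)$.

Throughout, $\mat{A}^\dagger$ is the conjugate transpose of $\mat{A}$,
$\|\mat{A}\|$ is its Frobenius norm, and $\mat{A}\succeq\mat{B}$ means that
$\mat{A}-\mat{B}$ is positive semidefinite. Logarithms are natural.
Section~\ref{sec:applications} gives consequences of Theorem~\ref{th:main}
and shows that several natural extensions are false.
Section~\ref{sec:proof} proves the theorem. The counterexamples are
verified in the appendices.

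\section{Applications}
\label{sec:applications}

\subsection{The Single-User Rician Fading Channel}

Consider the channel $\vect{Y}=(\Hm+\D)\vect{X}+\vect{Z}$, where $\vect{Z}$
is standard complex Gaussian noise and the receiver knows $\Hm$. Let
$\vect{X}=\K^{1/2}\vect{S}$, where $\vect{S}$ has independent standard
complex Gaussian components. Given $\Hm$, the mutual information and the
minimum mean squared error in estimating $\vect{S}$ are
\[
  \sum_{j=1}^m\log(1+\Lambda_j)
  \qquad\text{and}\qquad
  n-\sum_{j=1}^m\frac{\Lambda_j}{1+\Lambda_j} .
\]
The coupling \eqref{eq:coupling} orders both quantities. It does so
simultaneously at all signal-to-noise ratios (SNRs), since scaling $\K$
only scales $\Lam$.

\begin{corollary}
  Under \eqref{eq:order}, replacing $\Dt$ by $\D$ stochastically increases
  the gain of every eigenmode and stochastically decreases the minimum mean
  squared error. It does not increase the probability that at least one
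  eigenmode fails to support a rate assigned to it. If
  $\K(\D^\dagger\D-\Dt^\dagger\Dt)\ne0$, it strictly decreases the outage
  probability $\Pr[\sum_j\log(1+\Lambda_j)\le t]$ for every $t>0$.
\end{corollary}

The last assertion is the strict form of \cite[Theorem~1.1]{hkl}. Because
$\K$ is arbitrary, Theorem~\ref{th:main} also covers correlation at the
transmitter, even if that correlation is itself random.

\begin{corollary}
  Inequality \eqref{eq:main} remains true if $\Hm$ is replaced by
  $\Hm\mat{B}$, where $\mat{B}$ is any deterministic or random $n\times n$
  matrix independent of $\Hm$.
\end{corollary}

\begin{proof}
  Condition on $\mat{B}$. If $\mat{B}$ is invertible, apply
  Theorem~\ref{th:main} with the LOS matrices $\D\mat{B}^{-1}$ and
  $\Dt\mat{B}^{-1}$ and the covariance matrix $\mat{B}\K\mat{B}^\dagger$.
  Singular $\mat{B}$ follows by approximation, since the stochastic order
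  is preserved under weak limits \cite{kko}.
\end{proof}

In particular, if the transmitter also knows the channel and water-fills
with a fixed total power, then the resulting rate over a transmit-correlated
Rician channel is stochastically increasing in $\D^\dagger\D$.

Letting $\K$ degenerate gives information about quantities that are not
eigenvalues. For $j\le\min\{m,n\}$, let $\gamma_j(\D)$ be the squared
distance from the $j$-th column of $\Hm+\D$ to the span of the preceding
columns. If $m\ge n$, these are the SNRs per unit power of the zero-forcing
decision-feedback receiver that decodes the streams in the order
$n,\ldots,1$. Moreover, $\gamma_n$ is the SNR of stream $n$ under linear
zero-forcing, whose distribution is studied in \cite{siriteanu}.

\begin{corollary}
  \label{cor:zf}
  Under \eqref{eq:order}, the vector $(\gamma_j(\D))_{j\le\min\{m,n\}}$ is
  stochastically larger than $(\gamma_j(\Dt))_{j\le\min\{m,n\}}$.
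\end{corollary}

\begin{proof}
  Let $\K_\epsilon=\diag(1,\epsilon,\ldots,\epsilon^{n-1})$ and
  $\Wm=(\Hm+\D)^\dagger(\Hm+\D)$. The product $\Lambda_1\cdots\Lambda_j$ of
  the first $j$ components of $\Lam(\K_\epsilon,\D)$ is the largest
  eigenvalue of the matrix of $j\times j$ minors of
  $\K_\epsilon^{1/2}\Wm\K_\epsilon^{1/2}$. Divide that matrix by
  $\epsilon^{j(j-1)/2}$ and let $\epsilon\downarrow0$. All entries tend to
  zero except the leading one, which equals the leading $j\times j$ minor
  $\gamma_1\cdots\gamma_j$ of $\Wm$ and is almost surely positive. Hence
  $\epsilon^{1-j}\Lambda_j(\K_\epsilon,\D)\to\gamma_j(\D)$ almost surely.
  The same holds for $\Dt$, and \eqref{eq:main} passes to the limit.
\end{proof}

By permuting the columns, we see that each stream of a linear zero-forcing
receiver benefits from a stronger LOS matrix, although the interfering
streams become stronger too.

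\subsection{The Rician Multiple-Access Fading Channel}

Suppose that user $i$ has the fading matrix $\Hm_i$, the LOS matrix $\D_i$,
and the input covariance matrix $\K_i$, the matrices $\Hm_i$ being
independent and distributed as in Theorem~\ref{th:main}. Put
$\D=[\D_1,\ldots,\D_k]$. The rates $(R_1,\ldots,R_k)$ are \emph{in outage}
if, for some set $S$ of users,
\begin{equation}
  \label{eq:mac}
  \sum_{i\in S}R_i>
  \log\det\Bigl(\I_m+\sum_{i\in S}(\Hm_i+\D_i)\K_i(\Hm_i+\D_i)^\dagger\Bigr).
\end{equation}
It is shown in \cite{hkl} that the ergodic capacity region grows with
$\D^\dagger\D$. For each fixed $S$, Theorem~\ref{th:main} orders all the
eigenvalues of the matrix in \eqref{eq:mac}.

One would like a single coupling that serves all $S$, or indeed all $\K$.
The latter amounts to ordering the Gram matrices themselves in the Loewner
sense, which would be the strongest possible form of
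Theorem~\ref{th:main}. Both statements are false.

\begin{proposition}
  \label{prop:mac}
  \leavevmode
  \begin{enumerate}
  \item[(a)] If $\D^\dagger\D-\Dt^\dagger\Dt$ is positive semidefinite,
    singular, and nonzero, then there is no coupling of two copies
    $\Hm,\tilde\Hm$ of the fading matrix under which
    $(\Hm+\D)^\dagger(\Hm+\D)\succeq(\tilde\Hm+\Dt)^\dagger(\tilde\Hm+\Dt)$
    almost surely.
  \item[(b)] There is a two-user channel with $m=2$, with fixed input
    covariance matrices and rates, and with LOS matrices satisfying
    \eqref{eq:order}, whose outage probability is strictly larger under
    $\D$ than under $\Dt$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  See Appendix~\ref{app:mac}.
\end{proof}

\subsection{Other Fading Laws}

The argument of \cite{hkl} needs only that the law of $\Hm$ be invariant
under left rotations and that each row, given the others, have a symmetric
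density with convex superlevel sets. Both laws in part~(a) below have these
properties, with real rotations in the first case. So the comparison of
mutual informations holds for them, whereas the comparison of eigenvalues
does not.

\begin{proposition}
  \label{prop:laws}
  Let $m=n=2$.
  \begin{enumerate}
  \item[(a)] Suppose that $\Hm$ has independent real standard Gaussian
    entries, or that its columns are independent and uniform on the ball of
    radius $\sqrt3$ about the origin of $\C^2$. Let
    \[
      \D=\begin{pmatrix}9&3\\8&3\end{pmatrix},\qquad
      \Dt=\begin{pmatrix}9&3\\0&0\end{pmatrix},\qquad
      \K=\diag(1,\kappa).
    \]
    Then \eqref{eq:order} holds, but
    $\E{\Lambda_2(\K,\D)}<\E{\Lambda_2(\K,\Dt)}$ for all large $\kappa$.
  \item[(b)] Let $\Hm$ be as in Theorem~\ref{th:main}. There are positive
    definite matrices $\mat{\Sigma}$ and $\K$ and a matrix $\D$ such that
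    the smaller eigenvalue of
    $(\mat{\Sigma}\Hm+\alpha\D)\K(\mat{\Sigma}\Hm+\alpha\D)^\dagger$ is not
    stochastically increasing in $\alpha>0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  See Appendix~\ref{app:laws}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

Write $\vect{\lambda}(\mat{X})$ for the decreasingly ordered eigenvalues of
a Hermitian matrix $\mat{X}$. Fix $\K$ and $\varphi$ and define, for
$\G\in\C^{m\times n}$,
\[
  f(\G)=\varphi\bigl(\vect{\lambda}(\G\K\G^\dagger)\bigr),\qquad
  u(\D)=\E{f(\Hm+\D)},\qquad
  \mat{M}=\E{f(\Hm)\Bigl(\tfrac1m\Hm^\dagger\Hm-\I_n\Bigr)} .
\]
We shall prove that \eqref{eq:order} implies the quantitative bound
\begin{equation}
  \label{eq:quant}
  u(\D)-u(\Dt)\;\ge\;
  e^{-\|\D\|^2}\tr\bigl(\mat{M}(\D^\dagger\D-\Dt^\dagger\Dt)\bigr)\;\ge\;0 .
\end{equation}
The cases of equality are treated at the end of the section.

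\medskip\noindent\emph{Reduction to smooth functions.}
Each inequality in \eqref{eq:quant} has the form $\int\varphi\,d\nu\ge0$,
where $\nu$ is a finite signed measure on $\R^m$ of total mass zero that
does not depend on $\varphi$. It suffices to prove such an inequality for
continuous $\varphi$. Indeed, the indicator of a closed upper set $C$ is
the limit of the increasing functions
$\max\{0,1-j\operatorname{dist}(\cdot,C)\}$. A Borel upper set is
approximated from inside, in $|\nu|$-measure, by closed upper sets of the
form $C+[0,\infty)^m$ with $C$ compact. A general $\varphi$ then follows by
integrating over its superlevel sets.

For continuous $\varphi$, the function
$\mat{X}\mapsto\varphi(\vect{\lambda}(\mat{X}))$ on the Hermitian
$m\times m$ matrices is bounded, continuous, invariant under unitary
conjugation, and nondecreasing in the Loewner order. Convolution with a
smooth, compactly supported, radial probability density preserves these
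properties. By bounded convergence we may therefore assume that
$f(\G)=\psi(\G\K\G^\dagger)$, where $\psi$ has these properties and is
smooth with bounded gradient. Define the gradient by
$d\psi=\tr(\nabla\psi\,d\mat{X})$ and put
$\mat{\Gamma}(\G)=\nabla\psi(\G\K\G^\dagger)$. Let $\partial_{ia}$ and
$\bar\partial_{ia}$ be the Wirtinger derivatives with respect to $\G_{ia}$
and its conjugate, and let $\bar\partial f$ be the $m\times n$ matrix
$(\bar\partial_{ia}f)$. We shall use the following facts:
\begin{gather}
  f(\mat{U}\G)=f(\G)\ \text{ for unitary }\mat{U},\qquad
  \mat{\Gamma}(e^{\mathrm{i}\theta}\G)=\mat{\Gamma}(\G)\ \text{ for real }\theta,
  \label{eq:invariance}\\
  \bar\partial f(\G)=\mat{\Gamma}(\G)\,\G\K,\qquad \mat{\Gamma}(\G)\succeq0 .
  \label{eq:gradient}
\end{gather}

\medskip\noindent\emph{Reduction to one row.}
This step is taken from \cite{hkl}. By \eqref{eq:order},
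$\Dt=\mat{\Phi}\D$ for some contraction $\mat{\Phi}$. Neither $u(\D)$ nor
$\D^\dagger\D$ changes when $\D$ is multiplied on the left by a unitary
matrix. The singular value decomposition of $\mat{\Phi}$ thus lets us
assume that $\Dt=\diag(\alpha_1,\ldots,\alpha_m)\D$ with
$0\le\alpha_i\le1$. We scale the rows one at a time. All intermediate
matrices have norm at most $\|\D\|$, so the bounds \eqref{eq:quant} for the
individual steps add up to the bound for the pair $\D,\Dt$. It therefore
suffices to prove \eqref{eq:quant} when $\Dt$ is
\begin{equation}
  \label{eq:path}
  \D_\alpha=\D-(1-\alpha)\vect{x}\vect{x}^\dagger\D,\qquad 0\le\alpha\le1,
\end{equation}
where $\vect{x}\in\C^m$ is a unit vector.

\medskip\noindent\emph{A positive operator.}
Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ in the
entries of $\G$, with no conjugated entries. Let $\cP_k^m$ and $\cP_k^n$
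be the spaces of column vectors of such polynomials. All are
finite-dimensional Hilbert spaces under
$\langle\eta,\zeta\rangle=\E{\eta(\Hm)^\dagger\zeta(\Hm)}$. These are the
homogeneous parts of Bargmann's space \cite{bargmann}, and the operators
$\cT$, $\cT'$, $\cS$ below are Toeplitz operators on it \cite{bc}.

For $k\ge1$ define $\cA\colon\cP_{k-1}^n\to\cP_k^m$ by
$(\cA\xi)(\G)=\G\,\xi(\G)$. Gaussian integration by parts gives
\begin{equation}
  \label{eq:ibp}
  \E{\Hm_{ia}\,g(\Hm)}=\E{\bar\partial_{ia}g(\Hm)}
\end{equation}
whenever $g$ is smooth and grows at most polynomially together with its
first derivatives. Since $\bar\partial_{ia}$ annihilates $\cP_{k-1}$, the
adjoint of $\cA$ is
\[
  (\cA^*\eta)_a=\sum_{i=1}^m\partial_{ia}\eta_i,\qquad a=1,\ldots,n .
\]
In the next lemma, all functions inside expectations are evaluated at
$\Hm$.

\begin{lemma}
  \label{lem:positive}
  For every $k\ge1$ and every $\eta\in\cP_k^m$,
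  \begin{equation}
    \label{eq:positive}
    \E{\eta^\dagger\,\mat{\Gamma}\,\Hm\K\,\cA^*\eta}
    =\E{f\,\eta^\dagger\Hm\,\cA^*\eta}-\E{f\,\|\cA^*\eta\|^2}\;\ge\;0 .
  \end{equation}
\end{lemma}

\begin{proof}
  Define operators $\cT$ and $\cS$ on $\cP_k^m$ by
  \[
    \langle\eta,\cT\zeta\rangle=\E{f\,\eta^\dagger\zeta},\qquad
    \langle\eta,\cS\zeta\rangle=\E{\eta^\dagger\mat{\Gamma}\zeta},
  \]
  and define $\cT'$ on $\cP_{k-1}^n$ by the same formula as $\cT$. All
  three are Hermitian, and $\cS$ is positive semidefinite by
  \eqref{eq:gradient}. Let $\eta\in\cP_k^m$ and $\xi\in\cP_{k-1}^n$. Apply
  \eqref{eq:ibp} to $g=f\bar\eta_i\xi_a$, sum over $i$ and $a$, and use
  \eqref{eq:gradient}. This gives
  \[
    \E{f\,\eta^\dagger\Hm\xi}
    =\E{f\,(\cA^*\eta)^\dagger\xi}
    +\E{\eta^\dagger\mat{\Gamma}\Hm\K\xi},
  \]
  that is, $\cT\cA-\cA\cT'=\cS\cA\K$, where $\K$ acts on $\cP_{k-1}^n$ by
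  matrix multiplication. Composing with $\cA^*$, we get
  \begin{equation}
    \label{eq:Q}
    \cQ:=\cT\,\cA\cA^*-\cA\cT'\cA^*=\cS\,(\cA\K\cA^*) .
  \end{equation}
  Both sides of the equality in \eqref{eq:positive} are thus
  $\langle\eta,\cQ\eta\rangle$. It remains to show that $\cQ$ is positive
  semidefinite.

  We first show that $\cQ$ is Hermitian. The operator $\cT$ acts on each
  component by one and the same operator $\cT_0$ on $\cP_k$. For unitary
  $\mat{U}$, the substitution $p(\G)\mapsto p(\mat{U}\G)$ is a unitary
  operator on $\cP_k$. It commutes with $\cT_0$, because $f$ and the law of
  $\Hm$ are invariant under $\mat{U}$. Take $\mat{U}=e^{s\mat{X}}$ with
  $\mat{X}$ skew-Hermitian and differentiate at $s=0$. We find that $\cT_0$
  commutes with $\sum_{i,j}\mat{X}_{ij}\mathcal{E}_{ji}$, where
  \[
    \mathcal{E}_{ji}=\sum_{a=1}^n\G_{ja}\,\partial_{ia} .
  \]
  The skew-Hermitian matrices span $\C^{m\times m}$ over $\C$, so $\cT_0$
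  commutes with every $\mathcal{E}_{ji}$. Since
  $(\cA\cA^*\eta)_j=\sum_i\mathcal{E}_{ji}\eta_i$, the Hermitian operators
  $\cT$ and $\cA\cA^*$ commute. Their product is therefore Hermitian. So is
  $\cA\cT'\cA^*$, and hence so is $\cQ$.

  On the other hand, \eqref{eq:Q} shows that $\cQ$ is the product of the
  positive semidefinite operators $\cS$ and $\cA\K\cA^*$. Its eigenvalues
  are those of $\cS^{1/2}\cA\K\cA^*\cS^{1/2}$, so they are nonnegative. A
  Hermitian operator with nonnegative eigenvalues is positive semidefinite.
\end{proof}

\noindent\emph{Proof of \eqref{eq:quant}.}
Consider the path \eqref{eq:path} with $\alpha>0$, and put
\[
  \vect{d}=\D^\dagger\vect{x},\qquad
  \vect{v}=\D_\alpha^\dagger\vect{x}=\alpha\vect{d},\qquad
  \ell(\G)=\tr(\D_\alpha^\dagger\G).
\]
Since $\bar\partial f$ grows at most linearly, we may differentiate under
the expectation. The density of $\Hm+\D_\alpha$ with respect to the law of
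$\Hm$ is $e^{-\|\D_\alpha\|^2}|e^{\ell}|^2$. Hence, by \eqref{eq:gradient},
\begin{align}
  \alpha\frac{d}{d\alpha}u(\D_\alpha)
  &=2\Real\E{\vect{x}^\dagger\,\bar\partial f(\Hm+\D_\alpha)\,\vect{v}}
  \nonumber\\
  &=2e^{-\|\D_\alpha\|^2}\Real
  \E{\bigl(e^{\ell(\Hm)}\vect{x}\bigr)^\dagger\,
  \mat{\Gamma}(\Hm)\,\Hm\K\,\bigl(e^{\ell(\Hm)}\vect{v}\bigr)} .
  \label{eq:derivative}
\end{align}
Let $\eta_k=\ell^k\vect{x}/k!\in\cP_k^m$. For $k\ge1$ we have
$\cA^*\eta_k=\ell^{k-1}\vect{v}/(k-1)!$, so
\[
  e^\ell\vect{x}=\sum_{k\ge0}\eta_k,\qquad
  e^\ell\vect{v}=\sum_{l\ge1}\cA^*\eta_l .
\]
Substitute these series into \eqref{eq:derivative}. The sum of the absolute
values of the terms is at most a constant times
$\|\Hm\|e^{2\|\D\|\|\Hm\|}$, which is integrable, so we may take
expectations term by term. By \eqref{eq:invariance}, replacing $\Hm$ by
$e^{\mathrm{i}\theta}\Hm$ multiplies the term with indices $(k,l)$ by
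$e^{\mathrm{i}(l-k)\theta}$. Only the terms with $k=l$ can therefore have
nonzero expectation, and
\begin{equation}
  \label{eq:series}
  \alpha\frac{d}{d\alpha}u(\D_\alpha)
  =2e^{-\|\D_\alpha\|^2}\sum_{k\ge1}
  \E{\eta_k^\dagger\,\mat{\Gamma}\,\Hm\K\,\cA^*\eta_k} .
\end{equation}
Every term is nonnegative by Lemma~\ref{lem:positive}.

We evaluate the first term. The invariance of $f$ under permutations and
phase changes of the rows gives
$\E{f\,\overline{\Hm_{ia}}\,\Hm_{jb}}
=\frac1m\delta_{ij}\E{f\,(\Hm^\dagger\Hm)_{ab}}$.
By \eqref{eq:positive}, the term with $k=1$ is thus
\[
  \E{f\,\bar\ell\,\vect{x}^\dagger\Hm\vect{v}}-\|\vect{v}\|^2\,\E{f}
  =\vect{v}^\dagger\mat{M}\vect{v}
  =\alpha^2\vect{d}^\dagger\mat{M}\vect{d} .
\]
Since $\|\D_\alpha\|\le\|\D\|$, it follows that
\[
  \frac{d}{d\alpha}u(\D_\alpha)\ge
  2\alpha\,e^{-\|\D\|^2}\vect{d}^\dagger\mat{M}\vect{d}\ge0 .
\]
Integrating from $\alpha$ to $1$ and using
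$\D^\dagger\D-\D_\alpha^\dagger\D_\alpha=(1-\alpha^2)\vect{d}\vect{d}^\dagger$
yields \eqref{eq:quant}. This proves \eqref{eq:main}.

\medskip\noindent\emph{The cases of equality.}
We return to a general bounded increasing Borel function $\varphi$ and put
$\mat{\Delta}=\D^\dagger\D-\Dt^\dagger\Dt$. If $\K\mat{\Delta}=0$, then
$\D\K^{1/2}$ and $\Dt\K^{1/2}$ have the same Gram matrix. They then differ
by a left unitary factor, so $\Lam(\K,\D)$ and $\Lam(\K,\Dt)$ have the same
law. If $\varphi(\Lam(\K,\D))$ is almost surely constant, then $f$ is
constant almost everywhere. In both cases equality holds.

Now suppose that neither condition holds. After a right rotation of $\D$
and $\Dt$ we may assume that $\K$ is diagonal. Then $f$ is invariant under
phase changes of the columns, so $\mat{M}$ is diagonal, with
\[
  \mat{M}_{aa}=\tfrac1m\Cov\bigl(f(\Hm),\|\vect{H}_a\|^2\bigr),
\]
where $\vect{H}_a$ is the $a$-th column of $\Hm$. Let $\G^{(s)}$ denote
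$\G$ with its $a$-th column multiplied by $s>0$. The function
$s\mapsto f(\G^{(s)})$ is nondecreasing, and $\|\vect{H}_a\|$ is
independent of the direction of $\vect{H}_a$ and of the other columns. By
Chebyshev's covariance inequality, $\mat{M}_{aa}\ge0$, with equality only
if
\begin{equation}
  \label{eq:flat}
  s\mapsto f(\G^{(s)})\text{ is constant for almost every }\G .
\end{equation}
Since $\K\mat{\Delta}\ne0$ and $\mat{\Delta}\succeq0$, there is an $a$ with
$\K_{aa}>0$ and $\mat{\Delta}_{aa}>0$. In view of \eqref{eq:quant}, it
suffices to rule out \eqref{eq:flat} for this $a$.

Let $r=\min\{m,\rank\K\}$. Almost surely $\Lam(\K,\D)$ lies in the
connected set
\[
  \Omega=\{\vect{\mu}\in\R^m:\ \mu_1>\cdots>\mu_r>0,\ \ \mu_j=0\text{ for }j>r\}.
\]
Given $\vect{\mu}\in\Omega$, choose $\G$ with
$\G\K^{1/2}=\mat{U}\diag(\sqrt{\mu_1},\ldots,\sqrt{\mu_r})\mat{V}^\dagger$.
Here $\mat{U}$ and $\mat{V}$ have $r$ orthonormal columns, those of
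$\mat{V}$ lie in the range of $\K$, and the $a$-th row of $\mat{V}$ has no
zero entry. For $j\le r$, the $j$-th eigenvalue of
$\G^{(s)}\K\G^{(s)\dagger}$ is nondecreasing in $s$ and has derivative
$2\mu_j|\mat{V}_{aj}|^2>0$ at $s=1$. It is therefore smaller than $\mu_j$
at $s=1/2$ and larger than $\mu_j$ at $s=2$. These strict inequalities
persist for all matrices near $\G$. If \eqref{eq:flat} holds, then for one
such matrix $\varphi$ has the same value at the two eigenvalue vectors.
Being increasing, $\varphi$ is constant on the box between them, which
contains a neighborhood of $\vect{\mu}$ in $\Omega$. Thus $\varphi$ is
locally constant on $\Omega$, and hence constant on $\Omega$. This
contradicts our assumption and completes the proof. \qed

\section{Concluding Remarks}

For complex Gaussian fading, the ordering of LOS matrices introduced in
\cite{hkl} is equivalent to the stochastic ordering of the entire spectrum:
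\[
  \D^\dagger\D\succeq\Dt^\dagger\Dt
  \iff
  \Lam(\K,\D)\text{ is stochastically larger than }\Lam(\K,\Dt)
  \text{ for all }\K\succeq0 .
\]
Thus every performance measure that increases with the eigenmode gains
improves with the LOS matrix, whether or not it has any convexity.

The hypotheses enter the proof at identifiable points. The complex Gaussian
law makes the likelihood ratio of a shift the squared modulus of a
holomorphic function. The absence of receive correlation makes the operator
$\cQ$ in \eqref{eq:Q} Hermitian. The use of a single matrix $\K$ makes
$\cQ$ one product of positive semidefinite operators, rather than a sum of
such products. Propositions~\ref{prop:mac} and~\ref{prop:laws} show that
none of the three hypotheses can simply be dropped. We have not
characterized the non-Gaussian fading laws for which \eqref{eq:main} holds.

\appendix

\section{Proof of Proposition~\ref{prop:mac}}
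\label{app:mac}

(a) Let $\Wm$ and $\tilde\Wm$ be the two Gram matrices, and put
$\mat{\Theta}=\D^\dagger\D$ and $\tilde{\mat{\Theta}}=\Dt^\dagger\Dt$.
Expanding $\Wm=\mat{\Theta}+\D^\dagger\Hm+\Hm^\dagger\D+\Hm^\dagger\Hm$
gives
\[
  \E{\Wm}=\mat{\Theta}+m\I_n,\qquad
  \E{\Wm^2}=\mat{\Theta}^2+(2m+n)\mat{\Theta}
  +\bigl(\tr\mat{\Theta}+m(m+n)\bigr)\I_n .
\]
Choose a unit vector $\vect{w}$ with
$\mat{\Theta}\vect{w}=\tilde{\mat{\Theta}}\vect{w}$, and suppose that
$\Wm\succeq\tilde\Wm$ almost surely. The nonnegative random variable
$\vect{w}^\dagger(\Wm-\tilde\Wm)\vect{w}$ has mean zero, so
$\Wm\vect{w}=\tilde\Wm\vect{w}$ almost surely. This is impossible, because
\[
  \E{\|\Wm\vect{w}\|^2}-\E{\|\tilde\Wm\vect{w}\|^2}
  =\tr(\mat{\Theta}-\tilde{\mat{\Theta}})>0 .
\]

(b) Give user~1 two antennas and user~2 one. For $\rho>1$ and
$\beta\ge0$, take
\[
  \D_1=\sqrt\rho\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
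  \D_2=\sqrt\rho\begin{pmatrix}1\\ \beta\end{pmatrix},\qquad
  \K_1=\diag(\rho,1),\qquad \K_2=1,
\]
and let $R_1=2\log\rho$ and $R_2=\log2$. Let $\D$ correspond to
$\beta=1/2$ and $\Dt$ to $\beta=0$. Then $\Dt=\diag(1,0)\D$, so
\eqref{eq:order} holds.

Write $r_S$ for the right-hand side of \eqref{eq:mac} and $H_1,H_2$ for the
entries of the first column of $\Hm_1$. As $\rho\to\infty$, we have
$r_{\{2\}}\to\infty$ and, by the Cauchy--Binet formula,
\[
  \rho^{-2}e^{r_{\{1\}}}\to|H_2|^2,\qquad
  \rho^{-2}e^{r_{\{1,2\}}}\to|H_2|^2+|H_2-\beta H_1|^2+\beta^2 .
\]
The probability of no outage therefore tends to
\[
  \Prv{|H_2|^2>1\ \text{ and }\ |H_2|^2+|H_2-\beta H_1|^2+\beta^2>2}.
\]
For $\beta=0$ the first condition implies the second, and the limit is
$e^{-1}$. For $\beta=1/2$ the first condition holds and the second fails in
a neighborhood of $(H_1,H_2)=(2.2,\,1.1)$, so the limit is smaller than
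$e^{-1}$. Any sufficiently large $\rho$ gives the required channel. \qed

\section{Proof of Proposition~\ref{prop:laws}}
\label{app:laws}

(a) Condition \eqref{eq:order} holds because $\Dt=\diag(1,0)\D$. Let
$\gamma$ be the squared distance from the first column of $\Hm+\D$ to the
span of the second. With $\Wm=(\Hm+\D)^\dagger(\Hm+\D)$, the reciprocal of
$\Lambda_2$ is the largest eigenvalue of $\K^{-1/2}\Wm^{-1}\K^{-1/2}$.
Hence $\Lambda_2$ increases to $1/(\Wm^{-1})_{11}=\gamma$ as
$\kappa\to\infty$. By monotone convergence, it suffices to show that
$\E{\gamma}$ is smaller for $\D$ than for $\Dt$.

Under either law the columns of $\Hm$ are independent and rotationally
invariant, with identity covariance matrix. Let $H_1,H_2$ be the entries of
one column and put
\[
  c(s)=\E{\frac{|H_2|^2}{|\sqrt s+H_1|^2+|H_2|^2}} .
\]
Let $\vect{d}_1,\vect{d}_2$ be the columns of the LOS matrix, and let
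$s=\|\vect{d}_2\|^2$. Consider the projection onto the orthogonal
complement of the second column of $\Hm+\D$. By symmetry, its expectation
has the eigenvalue $c(s)$ along $\vect{d}_2$ and the eigenvalue $1-c(s)$ in
the orthogonal direction. Thus
\[
  \E{\gamma}-1=
  \frac{c(s)\,|\vect{d}_2^\dagger\vect{d}_1|^2
  +(1-c(s))\,|\det[\vect{d}_1,\vect{d}_2]|^2}{s} .
\]
This equals $\frac12+144\,c(18)$ for $\D$ and $81\,c(9)$ for $\Dt$.

For the real Gaussian law, the identity
$1/y=\frac12\int_0^\infty e^{-ty/2}\,dt$ gives
\[
  c(s)=\frac12\int_0^\infty\frac{1}{(1+t)^2}
  \exp\Bigl(-\frac{st}{2(1+t)}\Bigr)dt=\frac{1-e^{-s/2}}{s} .
\]
The two values are $\frac12+8(1-e^{-9})<8.5$ and $9(1-e^{-9/2})>8.8$.

For the uniform law we use Pizzetti's mean value formula
\cite[Chapter~IV]{ch}. If $\Delta^3g=0$ near a closed ball of radius $R$ in
$\R^4$, where $\Delta$ is the Laplacian, then the mean of $g$ over the ball
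is the value of $g+R^2\Delta g/12+R^4\Delta^2g/384$ at its center. On
$\C^2=\R^4$ take
\[
  g(\vect{z})=\frac{|z_2|^2}{\|\vect{z}\|^2}
  =\frac12+\frac{p(\vect{z})}{2\|\vect{z}\|^2},\qquad
  p(\vect{z})=|z_2|^2-|z_1|^2 .
\]
Since $p$ is a harmonic quadratic form,
$\Delta(p\|\vect{z}\|^b)=b(b+6)\,p\|\vect{z}\|^{b-2}$. Hence, away from the
origin, $\Delta g=-4p\|\vect{z}\|^{-4}$,
$\Delta^2g=32p\|\vect{z}\|^{-6}$, and $\Delta^3g=0$. With center
$(\sqrt s,0)$ and $R^2=3<s$, we obtain
\[
  c(s)=\frac1s-\frac{3}{4s^2} .
\]
The two values are now $49/6$ and $33/4$, and again the first is smaller.

\medskip
(b) Let $\mat{J}$ be the $2\times2$ matrix of ones, and take
$\mat{\Sigma}=\diag(1,\epsilon)$, $\K=\mat{\Sigma}^2$, and
$\D=\mat{J}\mat{\Sigma}^{-1}$. As $\epsilon\downarrow0$,
\[
  (\mat{\Sigma}\Hm+\alpha\D)\K^{1/2}
  =\mat{\Sigma}\Hm\mat{\Sigma}+\alpha\mat{J}
  \;\longrightarrow\;
  \begin{pmatrix}\alpha+H&\alpha\\ \alpha&\alpha\end{pmatrix},
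  \qquad H=\Hm_{11}.
\]
Let $\sigma(\alpha)$ be the smaller singular value of the limit, and let
$t=4\sqrt2-1$. For $\alpha=4$ and $H=-8$, both singular values equal
$4\sqrt2$. Singular values are $1$-Lipschitz functions of the matrix, so
\[
  \Prv{\sigma(4)>t}\ge\Prv{|H+8|<1}\ge e^{-81}.
\]
The determinant of the limit is $\alpha H$, and its larger singular value
is asymptotic to $2\alpha$ as $\alpha\to\infty$. Thus
$\sigma(\alpha)\to|H|/2$, and
\[
  \Prv{\sigma(\alpha)\ge t}\to e^{-4t^2}<e^{-86}.
\]
Fix $\alpha'>4$ with $\Prv{\sigma(\alpha')\ge t}<\Prv{\sigma(4)>t}$. For
all sufficiently small $\epsilon>0$, the smaller eigenvalue in the
statement exceeds $t^2$ with larger probability at $\alpha=4$ than at
$\alpha=\alpha'$. \qed

\end{document}
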